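\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\BA}{\mathbb A}\newcommand{\BR}{\mathbb R}\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}\newcommand{\CS}{\mathcal S}\newcommand{\CC}{\mathcal C}\newcommand{\CK}{\mathcal K}\newcommand{\CB}{\mathcal B}
\newcommand{\fs}{\mathfrak s}\newcommand{\fo}{\mathfrak o}\newcommand{\fu}{\mathfrak u}\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Trd}{Trd}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Nm}{Nm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
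\numberwithin{equation}{section}

\begin{document}
\title{The infinitesimal Guo-Jacquet trace formula for test functions of optimal decay: the case of $(GL_{2n,D},GL_{n,D}\times GL_{n,D})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Li proved an infinitesimal Guo-Jacquet trace formula for Bruhat-Schwartz functions. We extend it, with both sides absolutely convergent, to functions whose derivatives are integrable against $(1+|X|)^\eps$ for some $\eps>0$. For $1<r\leq\infty$, we determine exactly the power weights for which it holds on smooth weighted $L^r$ spaces. If the non-invertible classes are gathered into one term, the formula also holds on Feichtinger's algebra with an arbitrarily small power weight.
\end{abstract}
\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The conjecture of Guo and Jacquet \cite{Guo} relates periods of cusp forms on inner forms of $GL_{2n}$ to linear periods, and through them to central $L$-values. One approach to it is a comparison of relative trace formulae. In \cite{Li}, H. Li treated the linear side of this comparison on the tangent space. Let $E/F$ be a quadratic extension of number fields with character $\eta$, and let $D$ be a central division algebra over $F$. The group $H=GL_{n,D}\times GL_{n,D}$ acts on the space $\fs$ of pairs $X=(A,B)$ of $n\times n$ matrices over $D$. Let $\CO$ be the partition of $\fs(F)$ by the reduced characteristic polynomial of $AB$. Li attaches a distribution $J_\fo(\eta,\cdot)$ to each $\fo\in\CO$ and proves that
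\begin{equation}\label{TF}
\sum_{\fo\in\CO}J_\fo(\eta,f)=\sum_{\fo\in\CO}J_\fo(\eta,\hat f)
\end{equation}
for every Bruhat-Schwartz function $f$ on $\fs(\BA)$.

We ask how much of the Schwartz condition is needed. The related formulae of Levy \cite{Le}, Chaudouard \cite{Ch02} and Li \cite{Li2} are also stated for Schwartz functions, as is the Guo-Jacquet formula on groups of Chaudouard and Li \cite{CL}. For Arthur's trace formula, Finis and Lapid \cite{FL} extended the geometric side to functions with integrable derivatives, and Wakatsuki \cite{Wa} has treated the twisted case. In those settings the growth of the kernel in a cusp is exactly offset by the measure. Here a factor $e^{2\rho_{Q,+}-2\rho_{Q_H}}$ is left over. It grows exponentially, and in \cite{Li} it is absorbed by the rapid decay of $f$. We show that it causes no loss in the exponent of decay.

Put $F_\infty=F\otimes_\BQ\BR$, $N=\dim_\BR\fs(F_\infty)$ and $\la X\ra=1+|X|$. For $1\leq r\leq\infty$ and $a\in\BR$, let $\CC^r_a$ be the Fr\'echet space of smooth functions on $\fs(F_\infty)$ all of whose derivatives lie in $\la X\ra^{-a}L^r$. At the finite places we keep the Bruhat-Schwartz space $\CS^\infty=\CS(\fs(\BA^\infty))$.

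\begin{thm}[see Theorem \ref{main}]\label{A}
If $a>N(1-1/r)$, then for all $f\in\CC^r_a\otimes\CS^\infty$ both sides of \eqref{TF} converge absolutely and are equal.
\end{thm}

The terms are defined by continuous extension to $\CC^1_\eps$, which contains $\CC^r_a$ for small $\eps>0$. For example, it is enough that $f_\infty$ and its derivatives be $O(\la X\ra^{-N-\eps})$. The bound on $a$ is optimal.

\begin{thm}[see Theorem \ref{sharp}]
Suppose that $a<N(1-1/r)$, or that $a=N(1-1/r)$ and $r>1$. Then for some $f\in\CC^r_a\otimes\CS^\infty$ the series of elliptic orbital integrals in \eqref{TF} is not absolutely convergent.
\end{thm}

Smoothness can almost be removed too. Let $\CO^\times$ be the set of classes on which $AB$ is invertible, and put $J_\partial=\sum_{\fo\notin\CO^\times}J_\fo$. Let $M^1_\eps$ be the space of functions on $\fs(F_\infty)$ whose short-time Fourier transform is integrable against $(\la X\ra\la Y\ra)^\eps$. For $\eps=0$ this is Feichtinger's algebra, a standard domain for the ordinary Poisson formula.

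\begin{thm}[see Theorem \ref{rough}]\label{C}
For $\eps>0$ and $f\in M^1_\eps\otimes\CS^\infty$ we have, with absolute convergence,
$$\sum_{\fo\in\CO^\times}J_\fo(\eta,f)+J_\partial(\eta,f)=\sum_{\fo\in\CO^\times}J_\fo(\eta,\hat f)+J_\partial(\eta,\hat f).$$
The regular semi-simple terms are still given by Li's weighted orbital integrals.
\end{thm}

The paper proceeds as follows. Section \ref{not} fixes notation and states what we use from \cite{Li}. Section \ref{loc} contains the local results. Section \ref{mv} bounds the invertible classes by a mean value estimate. Section \ref{ct} deduces a bound for the sum of all classes, using Kronecker's classification of pencils; the change of test function at auxiliary places made there is in the spirit of Kudla and Rallis \cite{KR}. To pass to absolute values, Section \ref{ss} replaces the modified kernel by a positive one, defined by semi-stability. That idea comes from the counting of Higgs bundles by Chaudouard \cite{Ch15} and by Mozgovoy and Schiffmann \cite{MS}, and from Chaudouard's truncation over number fields \cite{Ch18}. Section \ref{tf} proves the trace formula and Section \ref{opt} its optimality.

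We end with two remarks on what is not proved. Firstly, the case $(r,a)=(1,0)$ is left undecided, as is $\eps=0$ in Theorem \ref{C}. Secondly, for $n\geq2$ we do not prove that the series defining $J_\partial$ converges absolutely on all of $M^1_\eps$. On that space only its sum is extended.

\section{\textbf{Notation}}\label{not}

\subsection{Matrices and flags}

Measures and maximal compact subgroups are those of \cite{Li}. Let $d$ be the degree of $D$ and $D_\infty=D\otimes_\BQ\BR$. For a square matrix $g$, ad\`elic or local, put $\|g\|=|\Nrd g|^d$. Euclidean norms $|\cdot|$ on matrices over $D_\infty$ are invariant under the maximal compact subgroups, and $\CB(X,R)$ is the ball of centre $X$ and radius $R$. The letter $\CK$ denotes a fixed compact set of matrices over $D\otimes\BA^\infty$.

For $B\in\Mat_m(D_\infty)$ with $m\leq n$, let $\Delta(B)$ be the product of those singular values of the $\BR$-linear map $B$ on $D_\infty^m$ which exceed $1$. It is comparable to the largest minor of this map, the empty minor included. Hence
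\begin{equation}\label{Delta}
\|B\|\leq\Delta(B)\ll\la B\ra^N,\qquad\Delta(B+B')\ll\Delta(B)\Delta(B'),\qquad\prod_i\Delta(B_i)\ll\Delta(B),
\end{equation}
where in the last inequality $B$ is block triangular and the $B_i$ are square diagonal blocks. Put $w_c(A,B)=\Delta(B)^c$ if $c\geq0$ and $w_c(A,B)=\Delta(A)^{-c}$ if $c\leq0$.

Levi subgroups lead us to general pairs $(p,q)$. Let $V=V^+\oplus V^-=D^p\oplus D^q$, $G=GL(V)$ and $H=GL(V^+)\times GL(V^-)$. Then $\fs$ is the space of odd maps $X=(A,B)$, with $A:V^-\to V^+$ and $B:V^+\to V^-$. The Fourier transform has kernel $\Psi(\la X,Y\ra)$, where $\la X,Y\ra=\Trd XY$. On $\fs(F_\infty)$ we write $e_Y=\Psi_\infty(\la\cdot,Y\ra)$. Put
$$[H]^1=H(F)\bs(H(\BA)\cap G(\BA)^1),\qquad\nu(x_1,x_2)=\|x_1\|/\|x_2\|.$$
We use the characters $\chi=\nu^c$ and $\chi=\eta\nu^c$, with $c\in\BR$ and $\eta$ standing for $\eta\circ\Nrd$.

The \emph{height} of a graded subspace $W=W^+\oplus W^-$ is $\delta(W)=\rk W^+-\rk W^-$. Parabolic subgroups $Q$ are relatively standard in the sense of \cite{Li}. They correspond to the $H(F)$-orbits of graded flags $0=W_0\subset W_1\subset\cdots\subset V$. The \emph{blocks} of $Q$ are the quotients $W_i/W_{i-1}$, of type $(p_i,q_i)$, and a block is \emph{balanced} if $p_i=q_i$. Write $\delta_i=\delta(W_i)$, $\fs_Q=\mathfrak m_Q\cap\fs$ and $\fu_Q=\mathfrak n_Q\cap\fs$. The character $e^{2\rho_{Q,+}-2\rho_{Q_H}}$ of $M_{Q_H}(\BA)$ is
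$$\gamma_Q=\prod_i\nu_i^{\,\delta_{i-1}+\delta_i-\delta(V)},$$
where $\nu_i$ refers to the $i$-th block \cite[proof of Proposition 5.7]{Li}. Let $\lambda_Q$ be the linear form $\log(\gamma_Q\nu^c)$ on $\mathfrak a_Q^G$. On the coweight attached to $W_i$, it is a positive multiple of
\begin{equation}\label{expo}
\delta_i(\delta_i-\delta(V))+c\Big(\delta_i-\frac{\rk W_i}{p+q}\,\delta(V)\Big).
\end{equation}

\subsection{The distributions}

Put $k_{f,G,\fo}(x)=\sum_{X\in\fo}f(x^{-1}Xx)$. Let $k^T_{f,\fo}$ be Li's modified kernel and $F^G(\cdot,T)$ Arthur's compactly supported truncation function. For $T$ sufficiently regular, put $J^T_\fo(\chi,f)=\int_{[H]^1}k^T_{f,\fo}\,\chi$ and $J^T=\sum_\fo J^T_\fo$. The analogue $J^{Q,T}$ for $M_Q$ is the tensor product of the distributions of the blocks, and does not depend on $T_Q$. Set
$$f_Q(X)=\int_{K_H}\int_{\fu_Q(\BA)}f(k^{-1}(X+U)k)\chi(k)\,dU\,dk.$$
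Besides \eqref{TF}, we use the following results of \cite{Li} for $f\in\CS(\fs(\BA))$. Their proofs do not use that $\eta$ is non-trivial, so they hold for all our $\chi$.

\begin{itemize}
\item[(L1)] (Theorem 4.14, Proposition 4.15.) For every $M$, and $T$ in a cone away from the walls,
$$\sum_\fo\int_{[H]^1}|k^T_{f,\fo}(x)-F^G(x,T)k_{f,G,\fo}(x)|\,|\chi(x)|\,dx\ll_{f,M}e^{-M|T|}.$$
\item[(L2)] (Proposition 5.6, Theorem 5.8.) With Arthur's function $\Gamma_Q$, the integral $p_Q(Z)=\int_{\mathfrak a_Q^G}e^{\lambda_Q(Z')}\Gamma_Q(Z',Z)\,dZ'$ is an exponential polynomial with exponents $\lambda_R$, $R\supseteq Q$, and
$$J^T_\fo(\chi,f)=\sum_Qp_Q(T_Q-T'_Q)\,e^{\lambda_Q(T'_Q)}J^{Q,T'}_\fo(\chi\gamma_Q,f_Q).$$
\item[(L3)] (Proposition 6.1.) For $y\in H(\BA)\cap G(\BA)^1$ and $f^y(X)=f(yXy^{-1})$,
$$J^T(\chi,f^y)=\chi(y)\sum_Qe^{\lambda_Q(T_Q)}J^{Q,T}(\chi\gamma_Q,f_{Q,y}).$$
Here $f_{Q,y}$ is defined as $f_Q$ with the extra factor $p_Q(-H_Q(ky))$. The summand for $Q=G$ is $J^T(\chi,f)$.
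\end{itemize}

We write $J_\fo$, $J$ and $J^Q$ for the constant terms in $T$. Taking the constant term in $T'$ in (L2) gives
\begin{equation}\label{levi}
J^T(\chi,f)=\sum_Qc_Q(T)J^Q(\chi\gamma_Q,f_Q),\qquad c_Q(T)\ll_\chi e^{C|T|},
\end{equation}
where $C$ is independent of $c$ for $|c|\leq1$.

From now on $f=f_\infty\otimes f^\infty$ with $f^\infty$ fixed, and we regard $J_\fo(\chi)$, $J(\chi)$ and $J^T(\chi)$ as distributions in $f_\infty$. Constants may depend on $f^\infty$, $\chi$ and $\eps$.

\begin{lem}\label{extra}
There are a sufficiently regular $T_0$, finitely many polynomials $a_j$ and a continuous seminorm $\mathfrak N$ on $\CS(\fs(F_\infty))$ with the following properties. For $t\geq1$ we have $J_\fo=\sum_{j\geq0}a_j(t)J_\fo^{(t+j)T_0}$ and
$$\sum_\fo\Big|J_\fo(\chi,f)-\sum_ja_j(t)\int_{[H]^1}F^G(x,(t+j)T_0)k_{f,G,\fo}(x)\chi(x)\,dx\Big|\leq e^{-t}\,\mathfrak N(f_\infty).$$
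In particular, $\sum_\fo|J_\fo(\chi,f)|$ is a continuous seminorm in $f_\infty$.
\end{lem}

\begin{proof}
Choose $T_0$ at which no non-zero exponent vanishes. By (L2), the functions $t\mapsto J_\fo^{tT_0}(\chi,f)$ lie in one finite-dimensional, translation-stable space of exponential polynomials with real exponents. The projection to the polynomial part is a polynomial in the shift $t\mapsto t+1$. Lagrange interpolation expresses the value of that part at $0$ by its values at $t,t+1,\dots$. This gives the $a_j$.

Multiply the left side of (L1) at $T=tT_0$ by $e^{2t}$ and take the supremum over $t\geq1$. The result is a finite seminorm, lower semi-continuous by Fatou's lemma. It is continuous by the Banach-Steinhaus theorem, and the estimate follows.
\end{proof}

\subsection{Domination}

For a distribution $u$ and a positive measure $\mu$ on a Euclidean space, write $u\prec\mu$ if there are $b,R,C$ such that
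$$|u(\phi)|\leq C\|\phi\|_{C^b}\,\mu(\CB(X,R))\qquad\text{for all $X$ and all }\phi\in C_c^\infty(\CB(X,1)).$$
This relation is transitive and compatible with tensor products. Between measures, it is preserved by multiplication by $\la X\ra^a$ or $w_c$. It persists if $u$ and $\mu$ are pushed into a larger Euclidean space and averaged over a compact group of isometries, even if a unitary character is inserted in the average of $u$. Define $\Ind_Qu(\phi)=u(\phi_Q)$, where $\phi_Q$ is the archimedean analogue of $f_Q$, taken without a character for majorants. Then $\Ind$ is transitive, and $u\prec\mu$ implies $\Ind_Qu\prec\Ind_Q\mu$.

\section{\textbf{The symmetric pair over local fields}}\label{loc}

\subsection{Induced measures}

The next lemma shows that integration over $K_H$ compensates for $\gamma_Q$.

\begin{lem}\label{jac}
Let $p=q=n$. Suppose that every block of $Q$ is balanced or of rank one. Let $\mu_Q$ be the product, over the balanced blocks, of the measures $w_{2\delta_i}(X_i)\,dX_i$. Then $\Ind_Q\mu_Q\prec dX$.
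\end{lem}

\begin{proof}
Clearly $\Ind_R(dX)\prec dX$ for every $R$. We use induction on $n$ and may assume $Q\neq G$. If a proper non-zero $W_i$ has height $0$, apply the hypothesis to $W_i$ and $V/W_i$, and induce from the stabiliser of $W_i$.

Otherwise these heights all have the same sign, since consecutive ones differ by at most $1$. By symmetry, suppose that they are positive. Then $Q$ lies in the group $R$ with blocks $(1,0)$, $(n-1,n-1)$, $(0,1)$. The flag induced on the middle block has heights $\delta_i-1\geq0$. By induction and \eqref{Delta}, $\Ind_Q\mu_Q\prec\Ind_R(w_2\,dX)$. The mass of the last measure on the unit ball around $(A,B)$ is
$$\ll\Delta(B)^2\,\mathrm{vol}\{(k_1,k_2):\text{the first column and last row of $k_2Bk_1^{-1}$ are }O(1)\}.$$
The column condition involves only $k_1$ and the row condition only $k_2$. Let $v_1$ be the first basis vector. A standard Gaussian vector $g\in D_\infty^n$ is distributed as $k_1^{-1}v_1t$, with $t\in D_\infty$ independent of $k_1$. So the column condition has probability $\ll\mathrm{Prob}(|Bg|\leq C)\ll\Delta(B)^{-1}$. The same argument for the adjoint of $B$ bounds the row condition.
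\end{proof}

\subsection{Pencils}

The partial Fourier transform $\tilde f(B',B)=\int f(A,B)\Psi(\Trd AB')\,dA$ is a function on the space of pencils $\fe=\Hom(V^+,V^-)^2$. It commutes with $H$ up to integral powers of $\|x_1\|$ and $\|x_2\|$. If $p=q$, a pencil is \emph{regular} when $\Nrd(B+tB')$ is not the zero polynomial in $t$. By Kronecker's theorem \cite[Chapter XII]{Ga}, an indecomposable pencil over a field is either regular, or of dimension $(l+1,l)$ or $(l,l+1)$. In the last two cases it is determined by its dimension and its endomorphisms are scalars.

\begin{lem}\label{padic}
Let $p=q$, and let $\chi=\eta$ or $\chi=\nu^c$ with $c\notin\BQ$. Let $v$ be a finite place which is inert in $E$ and splits $D$. Every element of $\CS(\fs(F_v))$ is a finite sum $f_0+\sum_j(g_j^{y_j}-\chi(y_j)g_j)$, where $y_j\in H(F_v)$ and $\tilde f_0$ is supported on regular pencils.
\end{lem}

\begin{proof}
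We must show that the closed set of non-regular pencils carries no non-zero distribution with the corresponding equivariance. For algebraic actions, it suffices to check this on each orbit \cite[Theorems 6.9 and 6.15]{BZ}. A non-regular pencil has a summand of dimension $(l+1,l)$ or $(l,l+1)$ over $F_v$. Let $y$ act by a uniformiser on this summand and trivially on a complement. Then $y$ fixes the pencil, and $\chi(y)$ is $-1$ or $q_v^{\pm dc}$. On the other hand, $\nu(y)$ and the modulus of $y$ on the stabiliser lie in $q_v^\BZ$. So the orbit carries no such distribution.
\end{proof}

For $a\notin\BQ$ we need the distribution $\|U\|^a$ on $\Mat_m(D_\infty)$. At each archimedean place write $U=kb$, with $k$ in the maximal compact subgroup and $b$ upper triangular over $\BR$, $\mathbb C$ or $\mathbb H$, with diagonal entries $t_j>0$. Then $dU=\prod t_j^{m_j}\,dk\,db$ with integers $m_j\geq0$, and $\|U\|$ is a monomial in the $t_j$. This defines $\|U\|^a$ by analytic continuation. Since $t_+^{m_j+a'}\prec t_+^{m_j}dt$ for irrational $a'<0$, we obtain
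\begin{equation}\label{power}
\|U\|^a\prec dU\quad(a<0),\qquad\|U\|^a\prec\Delta(U)^a\,dU\quad(a>0).
\end{equation}

\begin{prop}\label{unbal}
Let $p\neq q$, and let $h,h'$ be integers with $h'-h=p-q$. Let $c=h+h'+s$, with $s$ irrational and $|s|<1$. Let $u$ be a tempered distribution on $\fs(F_\infty)$ with $u(\phi^y)=\nu(y)^cu(\phi)$ for $y\in H(F_\infty)\cap G(\BA)^1$. Then there is a $Q$, whose blocks are balanced or of rank one, such that
$$u\prec\la X\ra^{C|s|}\Ind_Q\Big(\prod_iw_{2(h+\delta_i)}(X_i)\,dX_i\Big).$$
The product is over the balanced blocks, and $C$ is independent of $s$.
\end{prop}

\begin{proof}
Exchanging $V^+$ and $V^-$ if necessary, suppose that $m=p-q>0$. As $A_G^\infty$ acts trivially, $u$ is equivariant under $H(F_\infty)$ for the character $\chi'=\nu^c(\|y_1\|\|y_2\|)^{-cm/(p+q)}$.

We first prove that $u$ is unique up to a scalar, and is zero unless $q=lm$ for an integer $l$. Let $\mathcal U\subseteq\fe(F_\infty)$ be the set of pencils whose direct summands, at every place, all have dimension proportional to $(p,q)$. The geometric summands of an indecomposable pencil are Galois conjugate. So a point of $\mathcal U$ is geometrically a sum of indecomposables of dimension $(l+1,l)$, with $q=lm$. By the Noether-Deuring theorem, $\mathcal U$ is empty or a single orbit. The orbit is open, because $p^2+q^2-m^2=2pq$. It therefore suffices to show that the partial Fourier transform $\tilde u$ is zero if it vanishes on $\mathcal U$.

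Suppose not, and let $Z$ be the real Zariski closure of the support of $\tilde u$. Choose a point $z$ of the support near which $Z$ is smooth and the orbits in $Z$ have constant dimension. Scaling a non-proportional summand of $z$ gives an element $\xi_0$ of the Lie algebra of its stabiliser. It has integral eigenvalues on $\fe(F_\infty)$, and $d\chi'(\xi_0)$ is irrational. Extend $\xi_0$ to a smooth function $\xi$ near $z$, with values in $\mathfrak h(F_\infty)$, such that $\xi(z')\cdot z'=0$ for $z'\in Z$. By equivariance, $\tilde u$ is killed by the sum of the vector field $\xi(z')\cdot z'$ and a smooth function $\theta$ with $\theta(z)\notin\BQ$. The vector field vanishes on $Z$, and its linear part on the normal space at $z$ is $\xi_0$. So this operator acts on the top transverse symbol of $\tilde u$ by a smooth matrix, whose eigenvalues at $z$ lie in $\theta(z)+\BZ$. The matrix is invertible near $z$. By descent on the transverse order, $\tilde u$ vanishes near $z$, which is a contradiction.

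Now let $q=lm$, and let $P$ have the $2l+1$ blocks $(m,0),(0,m),\dots,(m,0)$. For $U\in\fu_P$, let $U_i$ be its component from block $i+1$ to block $i$. Put
$$u_0(\phi)=\int_{K_{H,\infty}}\int_{\fu_P(F_\infty)}\phi(k^{-1}Uk)\prod_{i=1}^{2l}\|U_i\|^{a_i}\,dU\,dk,\qquad a_i=\begin{cases}\frac{ci}{2l+1}&i\text{ even},\\ \frac{ci}{2l+1}-c&i\text{ odd}.\end{cases}$$
We have $\gamma_P=1$ and $\prod_i(\|y_i\|/\|y_{i+1}\|)^{a_i}=\chi'(y)^{-1}$ for $y=(y_i)\in M_{P_H}(F_\infty)$. So the outer integral is the invariant integral over $P_H\bs H$, twisted by $\chi'$, and $u_0$ is $\chi'$-equivariant. It is non-zero, since it is a non-zero positive measure on the open set where $X^{2l}$ has rank at least $m$ at every place. Hence $u$ is a multiple of $u_0$.

If $c>0$, then $h'>0$ and the positive exponents are the $a_{2j}\leq2h'+|s|$. Merge the blocks $2j$ and $2j+1$. This gives balanced blocks with $h+\delta_i=h'$, in which $U_{2j}$ is the $B$-component. If $c<0$, then $h<0$ and the positive exponents are the $a_{2j-1}\leq2|h|+|s|$. Merge the blocks $2j-1$ and $2j$. This gives balanced blocks with $h+\delta_i=h$, in which $U_{2j-1}$ is the $A$-component. In both cases, cut the remaining block into lines and apply \eqref{power}.
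\end{proof}

\section{\textbf{The invertible classes}}\label{mv}

From now on $p=q=n$. Put $\rho=(\frac{n+1}2-j)_{1\leq j\leq n}$. For $\sigma,\alpha,\beta\in\BR^n$, put
$$\Theta(\sigma)=\tfrac12\sum_{j<j'}|\sigma_j-\sigma_{j'}|,\qquad\Lambda^+=\sum_{i,j}(\alpha_i-\beta_j)^+,\qquad\Lambda^-=\sum_{i,j}(\beta_j-\alpha_i)^+,$$
where $t^+=\max(t,0)$. For a permutation $w$, write $\beta^w=(\beta_{w(j)})_j$.

\begin{lem}\label{comb}
If $\alpha$ and $\beta$ are weakly decreasing, then for every $w$,
$$\Lambda^-\leq\la\rho,\alpha+\beta\ra+\Theta(\alpha-\beta^w)+n\Big(\sum_j(\beta_j-\alpha_j)\Big)^+.$$
\end{lem}

\begin{proof}
The function $\Theta$ is convex and symmetric. Removing an inversion of $w$ brings two entries of $\alpha-\beta^w$ closer together and keeps their sum. So we may take $w=1$.

Put $\tau=\beta-\alpha$. For $j<j'$, let $m\leq M$ be the numbers $\tau_j,\tau_{j'}$, and let $e=\max(\alpha_j-\alpha_{j'},\beta_j-\beta_{j'})\geq M-m$. This pair contributes $e$ to $\la\rho,\alpha+\beta\ra+\Theta(\tau)$ and $(m+e)^++(M-e)^+$ to $\Lambda^-$. The excess is $\max(m,-e)+(M-e)^+$. It is at most $m+M$ if $m\geq0$, at most $m$ if $m<0\leq M$, and at most $0$ if $M<0$. Adding the diagonal terms $\tau_j^+$, the total excess is at most $\#\{j:\tau_j\geq0\}\sum_j\tau_j$.
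\end{proof}

For $Z\in\Mat_n(D_\infty)$, let $\Phi_Z$ be the characteristic function of $\CB(Z,1)\times\CK$. Define
$$\theta_Z(x)=\sum_{B\in GL_n(D)}\Phi_Z(x_2^{-1}Bx_1),\qquad\mathcal N(x)=\sup_Z\sum_{A}\Phi_Z(x_1^{-1}Ax_2)+\nu(x)^n\sup_Z\sum_{B'}\Phi_Z(x_2^{-1}B'x_1),$$
where $A$ and $B'$ run over $\Mat_n(D)$. By the product formula,
\begin{equation}\label{nu}
\theta_Z(x)\neq0\ \Longrightarrow\ \nu(x)\ll\Delta(Z).
\end{equation}

\begin{prop}\label{mean}
For every $\eps>0$, uniformly in $Z$ and in sufficiently regular $T$,
$$\int_{x\in[H]^1,\ \nu(x)\geq1}F^G(x,T)\,\theta_Z(x)\,\mathcal N(x)\,dx\ll(\la Z\ra e^{|T|})^\eps.$$
\end{prop}

\begin{proof}
Let $L=GL_{n,D}$ and let $P=MU$ be its upper triangular subgroup. Write $\mathbf H(utk)=(\log\|t_j\|)_j$ for the Iwasawa projection. Let $1_\alpha$ be the characteristic function of $|\mathbf H-\alpha|\leq C$, with $C$ large and fixed.

By reduction theory \cite[Corollary 4.13]{Li}, the domain is covered by the parts of a Siegel set on which $1_\alpha(x_1)1_\beta(x_2)=1$. Here $\alpha,\beta\in\BZ^n$ are weakly decreasing, of size $O(|T|)$, and $\sum_j(\alpha_j-\beta_j)\geq-O(1)$. On such a part, $x$ is a positive diagonal element times an element of a fixed compact set. Counting differences of lattice points entry by entry, and using $\Lambda^+-\Lambda^-=n\sum_j(\alpha_j-\beta_j)$, we get $\mathcal N(x)\ll e^{\Lambda^+}$. Since $\theta_Z$ is invariant under $A_G^\infty$, it remains to bound
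$$I=\int_{(P(F)\bs L(\BA))^2}1_\alpha(x_1)1_\beta(x_2)\theta_Z(x)\,dx.$$
The Bruhat decomposition gives $I=\sum_wI_w$, where
$$I_w=\int_{L(\BA)}\Phi_Z(g)\int_{(P\cap w^{-1}Pw)(F)\bs L(\BA)}1_\alpha(yg)1_\beta(wy)\,dy\,dg.$$

Let $\kappa$ be the permutation of $\rho$ ordered like $\alpha-\beta^w$, with the smaller index taking the larger value in case of a tie. Then $\la\kappa,\alpha-\beta^w\ra=\Theta(\alpha-\beta^w)$. Moreover $\kappa_j-\kappa_{j'}\geq1$ whenever $j<j'$ and $w(j)>w(j')$. Put $\mu_j=-n(1+\eps)-(1+\eps)\kappa_j$ and $\lambda_{w(j)}=\mu_j$, and use the bound $1_\beta\ll e^{\la\lambda+\rho,\mathbf H-\beta\ra}$. We have $\mu_{j'}-\mu_j>1$ at every inversion of $w$. By the Gindikin-Karpelevich reduction to $GL_{2,D}$, the intertwining integral
$$\int_{(U\cap w^{-1}Uw)(\BA)\bs U(\BA)}e^{\la\lambda+\rho,\mathbf H(wuy)\ra}\,du$$
therefore converges. It is a constant multiple of $e^{\la\mu+\rho,\mathbf H(y)\ra}$. Replacing $y$ by $yg^{-1}$, we obtain
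$$I_w\ll e^{\la\mu,\alpha-\beta^w\ra-\la\rho,\alpha+\beta\ra}\int_{L(\BA)}\Phi_Z(g)\,\omega_\mu(g^{-1})\,dg,\qquad\omega_\mu(g)=\int_Ke^{\la\mu+\rho,\mathbf H(kg)\ra}dk.$$

The spherical function $\omega_\mu$ is symmetric in $\mu$, and $\omega_\mu(g^{-1})=\omega_{-\mu}(g)$. Since $\kappa$ is also a permutation of $-\rho$,
$$\omega_\mu(g^{-1})=\|g\|^{n(1+\eps)}\int_Ke^{-\eps\la\rho,\mathbf H(kg)\ra}dk.$$
Now $-\la\rho,\mathbf H\ra=\sum_{j\geq2}(\mathbf H_j+\dots+\mathbf H_n)-\frac{n-1}2\sum_j\mathbf H_j$. If $\Phi_Z(g)\neq0$, each sum $\mathbf H_j+\dots+\mathbf H_n$ at $kg$ is at most $C\log\la Z\ra+O(1)$. So the integral over $g$ is
$$\ll\la Z\ra^{C\eps}\int_{L(\BA)}\Phi_Z(g)\|g\|^{n+\eps(n+1)/2}\,dg.$$
The finite part of this zeta integral converges, because the exponent exceeds $n$ \cite{GJ}. The archimedean part is $\ll\la Z\ra^{C\eps}$, because $\|g\|^ndg$ is Lebesgue measure. Altogether,
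$$e^{\Lambda^+}I_w\ll(\la Z\ra e^{|T|})^{C\eps}\exp\big(\Lambda^--\la\rho,\alpha+\beta\ra-\Theta(\alpha-\beta^w)\big).$$
The last factor is bounded by Lemma \ref{comb}. The number of pairs $(\alpha,\beta)$ is polynomial in $|T|$, so the proposition follows on decreasing $\eps$.
\end{proof}

\begin{coro}\label{inv}
Let $\chi\in\{1,\eta\}$. There is an integer $b$ such that, for $\phi\in C_c^\infty(\CB(X,1))$,
$$\sum_{\fo\in\CO^\times}|J_\fo(\chi,e_Y\phi\otimes f^\infty)|\ll\|\phi\|_{C^b}(\la X\ra\la Y\ra)^\eps.$$
\end{coro}

\begin{proof}
For some $b$ we have $\mathfrak N(e_Y\phi)\ll\|\phi\|_{C^b}(\la X\ra\la Y\ra)^b$. Apply Lemma \ref{extra} with $t=1+b\log(\la X\ra\la Y\ra)$. Use Proposition \ref{mean} where $\nu\geq1$, and exchange $A$ and $B$ where $\nu\leq1$.
\end{proof}

\section{\textbf{The sum of all classes}}\label{ct}

\begin{prop}\label{bal}
Suppose either that $\chi=\eta$, $c=0$ and $Y$ is arbitrary, or that $\chi=\nu^c$, $c\notin\BQ$ and $Y=0$. Then for every $\eps>0$, uniformly in $Y$,
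$$e_YJ(\chi)\prec\la Y\ra^\eps\la X\ra^\eps w_c(X)\,dX.$$
\end{prop}

\begin{proof}
We use induction on $n$. By \eqref{expo}, $\lambda_Q=0$ exactly when all blocks of $Q$ are balanced, and then $\gamma_Q=1$. Let $y\in H(F_v)$ with $v$ finite. Multiplying by an element of $A_G^\infty$, which changes neither $f^y$ nor $\chi(y)$, we may apply (L3). Its constant term is
$$J(\chi,f^y-\chi(y)f)=\chi(y)\sum_{Q\neq G,\ \lambda_Q=0}J^Q(\chi,f_{Q,y}).$$
Here $f_{Q,y}$ is the tensor product of $(f_\infty)_Q$ with a fixed function at the finite places. On a $K_{H,\infty}$-conjugate of $\fs_Q\oplus\fu_Q$, the function $e_Y$ is a product of characters of frequency $O(|Y|)$. So the right side satisfies the required bound, by induction, \eqref{Delta} and $\Ind_Q(dX)\prec dX$.

We now apply Lemma \ref{padic} at two places. We may thus assume that the partial Fourier transform of $f$ in $A$ is supported on regular pencils at one place, and that the transform in $B$ is so at another.

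Let $f_\infty=e_Y\phi$, with $\phi\in C_c^\infty(\CB(X_0,1))$ and $X_0=(A_0,B_0)$. Suppose that $\nu(x)\geq1$. Poisson summation in $A$ gives
$$\sum_{X\in\fs(F)}f(x^{-1}Xx)=\nu(x)^n\sum_{B',B}\tilde f(x_2^{-1}B'x_1,x_2^{-1}Bx_1).$$
Only regular pencils contribute. For each of them, $B+jB'$ is invertible for some $j\in\{0,\dots,nd\}$. The function $\tilde f_\infty(B',B)$ vanishes for $|B-B_0|>1$. For any $b$ it is $\ll\|\phi\|_{C^b}\la B'-B'_0\ra^{-b}$, where $|B'_0|\leq|Y|$. Cover the $B'$-space by unit balls, centred at the points $Z$ of a lattice. The sum above is then
$$\ll\|\phi\|_{C^b}\sum_Z\la Z-B'_0\ra^{-b}\sum_{Z'}\theta_{Z'}(x)\,\mathcal N(x),$$
where $Z'$ runs over $O(1)$ points, each within $O(1)$ of some $B_0+jZ$. On the support of $\theta_{Z'}$ we have $|\chi(x)|\ll w_c(X_0)\la Z\ra^{N|c|}$, by \eqref{nu} and \eqref{Delta}. Take $b$ large and apply Proposition \ref{mean}. Where $\nu(x)\leq1$, use Poisson summation in $B$ instead. We get
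$$\int_{[H]^1}F^G(x,T)\Big|\chi(x)\sum_{X\in\fs(F)}f(x^{-1}Xx)\Big|\,dx\ll\|\phi\|_{C^b}\,w_c(X_0)\,(\la X_0\ra\la Y\ra e^{|T|})^\eps.$$
Lemma \ref{extra} finishes the proof as in Corollary \ref{inv}.
\end{proof}

\begin{prop}\label{total}
Let $s$ be irrational with $|s|<1$. Then $J^T(\nu^s)\prec e^{C|T|}\la X\ra^{C|s|}\,dX$ uniformly in $T$, where $C$ is independent of $s$.
\end{prop}

\begin{proof}
Consider the term of $Q$ in \eqref{levi}. Apart from $c_Q(T)$, it is a finite sum of distributions $\Ind_Q(\bigotimes_iu_i)$. Here $u_i$ is the distribution $J(\nu_i^{c_i})$ of the $i$-th block, for some finite component, and $c_i=\delta_{i-1}+\delta_i+s$.

If the block is balanced, Proposition \ref{bal} with $\eps=|s|$ gives $u_i\prec\la X\ra^{C|s|}w_{2\delta_i}\,dX$. Suppose that it is not, and apply \eqref{expo} within the block. Since $c_i$ is irrational, that expression can vanish only if both of its summands do. If the second vanishes for a proper non-zero subspace, the height of that subspace lies strictly between $0$ and $p_i-q_i$, so the first does not vanish. Thus no proper parabolic subgroup of the block contributes to the constant term of (L3), and $u_i$ is equivariant. Proposition \ref{unbal} applies to it with $h=\delta_{i-1}$ and $h'=\delta_i$.

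By transitivity, $\Ind_Q(\bigotimes_iu_i)\prec\la X\ra^{C|s|}\Ind_{Q'}\mu_{Q'}$ for some $Q'\subseteq Q$ as in Lemma \ref{jac}. That lemma gives the result.
\end{proof}

\section{\textbf{The semi-stable kernel}}\label{ss}

Let $x\in H(\BA)\cap G(\BA)^1$. If $W$ is a graded coordinate subspace, write $x=yk$ with $y$ stabilising $W$ and $k\in K_H$, and put $\deg_xW=\log\|y|_W\|$. Extend this by $\deg_{\gamma x}\gamma W=\deg_xW$ for $\gamma\in H(F)$. Up to a multiple of the rank, this is the degree of a sublattice of a Euclidean lattice. So it is supermodular, and only finitely many $W$ have degree above a given bound \cite{Gra}.

Write $T=(T_1>\dots>T_{2n})$ in the coordinates $\log\|\cdot\|$, normalised by $\sum T_i=0$. Put $\Pi_T(j)=T_1+\dots+T_j$ and $\deg^T_xW=\deg_xW-\Pi_T(\rk W)$. As $\Pi_T$ is concave, $\deg_x^T$ is supermodular. For $X\in\fs(F)$, the Harder-Narasimhan formalism thus applies to the $X$-stable graded subspaces. The vertices of the upper convex hull of the points $(\rk W,\deg^T_xW)$ form a flag, which we call the \emph{$T$-flag} of $(x,X)$. It is the unique $X$-stable graded flag with semi-stable quotients of strictly decreasing slopes.

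Put $\xi^T(x,X)=1$ if the $T$-flag is trivial, that is, if $\deg_x^TW\leq0$ for all these $W$. Put $\xi^T(x,X)=0$ otherwise. For sufficiently regular $T$ we have $F^G(x,T)=\xi^T(x,0)$, by \cite[Lemma 4.6 and the proof of Lemma 4.4]{Li}.

\begin{lem}\label{gap}
Let $W\neq0,V$ belong to the $T$-flag of $(x,X)$, and let $g$ be the drop in slope at $W$. Let $Y:W\to V/W$ be a non-zero odd rational map commuting with $X$. Suppose that $Y$ is induced by some $\tilde Y\in\fs(\BA)$ with $x^{-1}\tilde Yx\in\CB(0,R)\times\CK$. Then
$$g+\min_i(T_i-T_{i+1})\leq C_\CK\log(2+R).$$
\end{lem}

\begin{proof}
Let $W'$ be the kernel of $Y$ and $W''/W$ its image. Both $W'$ and $W''$ are graded and $X$-stable, and $\rk W/W'=\rk W''/W$. As $W$ is a vertex, $2\deg^T_xW-\deg^T_xW'-\deg^T_xW''\geq g$. Hence
$$\deg_x(W/W')-\deg_x(W''/W)\geq g+\min_i(T_i-T_{i+1}).$$
We may assume that $W'\subset W\subset W''$ are coordinate subspaces, and write $x=yk$ with $y$ stabilising them. The block of $y^{-1}\tilde Yy$ from $W/W'$ to $W''/W$ is $y''^{-1}Y_0y'$. Here $Y_0$ is rational and invertible, and $y',y''$ are the diagonal blocks of $y$ on these quotients. So the left side above equals $\log\|y''^{-1}Y_0y'\|$, which is at most $C_\CK\log(2+R)$.
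\end{proof}

\begin{thm}\label{pos}
Fix a sufficiently regular $T_0$. Let $f\in\CS(\fs(\BA))$ be such that $\hat f$ is supported in $\CB(0,R)\times\CK$. If $T=tT_0$ with $t\geq C\log(2+R)$, where $C$ depends only on $\CK$ and $T_0$, then for all $\fo$ and $\chi$,
$$J^T_\fo(\chi,f)=\int_{[H]^1}\sum_{X\in\fo}\xi^T(x,X)f(x^{-1}Xx)\chi(x)\,dx.$$
\end{thm}

\begin{proof}
Denote the right side by $I^T$, and let $T$ vary in a small open cone around $T_0$. We have $F^G(x,T)\leq\xi^T(x,X)$. Suppose that they differ and that $f(x^{-1}Xx)\neq0$. Let $W$ be the member of the $T$-flag of $(x,0)$ with the largest drop $g$. As $\deg_x^TW>0$, it is not $X$-stable. Lemma \ref{gap}, applied to $(x,0)$ and $\tilde Y=X$, gives
$$\log(2+|(x^{-1}Xx)_\infty|)\gg g+|T|.$$
All degrees $\deg_x$ are bounded above by $O(g+|T|)$. So $x$ has a representative in a Siegel set with Iwasawa coordinates $O(g+|T|)$. The rapid decay of $f$ now shows that $I^T$ converges absolutely and that these terms contribute $O(e^{-M|T|})$ for every $M$. By (L1), $I^T-J_\fo^T(\chi,f)=O(e^{-M|T|})$.

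Let $T'=t'T_0$ satisfy $\min_i(T'_i-T'_{i+1})>C_\CK\log(2+R)$. It now suffices to prove that $I^T$ is an exponential polynomial in $T$ when $T-T'$ is dominant. For such $T$, we have $\xi^T(x,X)=1$ exactly when $\deg_x^{T'}W_i\leq\Pi_{T-T'}(\rk W_i)$ for all members of the $T'$-flag. For dominant $Z$, the function $\Gamma_Q(Z',Z)$ is the characteristic function of the conditions $\alpha(Z')>0$ and $\varpi(Z'-Z)\leq0$, for $\alpha\in\Delta_Q^G$ and $\varpi\in\widehat\Delta_Q^G$ \cite[\S1.8]{LW}. Sorting the pairs by their $T'$-flags and using \cite[Corollary 3.6]{Li}, we get
$$I^T=\sum_Q\int\Gamma_Q(H_Q(x)-T'_Q,T_Q-T'_Q)\sum_{X\in\fs_Q(F)\cap\fo}\xi_Q(x,X)\sum_{U\in\fu_Q(F)}f(x^{-1}(X+U)x)\chi(x)\,dx.$$
The integral is over $Q_H(F)\bs(H(\BA)\cap G(\BA)^1)$. The function $\xi_Q$ expresses the semi-stability of the blocks. It does not depend on $T$, and it is left invariant under $A_Q^{G,\infty}N_{Q_H}(\BA)$. We claim that, if the flag of $Q$ is the $T'$-flag of $(x,X)$, then
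\begin{equation}\label{exact}
\int_{N_{Q_H}(F)\bs N_{Q_H}(\BA)}\sum_{U\in\fu_Q(F)}f((ux)^{-1}(X+U)ux)\,du=\int_{\fu_Q(\BA)}f(x^{-1}(X+U)x)\,dU.
\end{equation}
Granting this, integration over $A_Q^{G,\infty}$ shows that the term of $Q$ is a constant multiple of $p_Q(T_Q-T'_Q)$, as required.

Let $Q_i$ be the stabiliser of $W_1\subset\dots\subset W_i$, and $\fu_i=\fu_{Q_i}$. We show by induction on $i$ that, on the left of \eqref{exact}, the sum over $\fu_i(F)$ can be replaced by the integral over $\fu_i(\BA)$. Assume this for $i-1$ and fix $X'\in X+(\fu_Q\cap\fs_{Q_i})(F)$. Poisson summation on $\fu_i/\fu_{i-1}$ produces the terms
$$\int_{\fu_i(\BA)}f((ux)^{-1}(X'+U)ux)\Psi(\la U,Y\ra)\,dU,$$
indexed by the odd rational maps $Y:W_i/W_{i-1}\to V/W_i$. Translate $u$ on the left by an element of $(N_{Q_i}\cap H)(\BA)$, with component $Z$ in $\Hom(V/W_i,W_i/W_{i-1})$. This multiplies the term by $\Psi(\pm\la Z,[X',Y]\ra)$. So only those $Y$ commuting with $X'$ survive the integration in $u$. By Fourier inversion, the term also vanishes unless $(ux)^{-1}(Y+(\mathfrak q_i\cap\fs)(\BA))ux$ meets the support of $\hat f$. The pair $(ux,X')$ has the same $T'$-flag as $(x,X)$. Lemma \ref{gap} and the choice of $T'$ therefore force $Y=0$. This proves \eqref{exact}.
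\end{proof}

\section{\textbf{The trace formula}}\label{tf}

Fix $\phi\in\CS(\fs(F_\infty))$ of $L^2$-norm $1$ with $\hat\phi$ compactly supported. Put $\phi_{X,Y}=e_Y\,\phi(\cdot-X)$. We omit the fixed factor $f^\infty$ from the notation.

\begin{prop}\label{atoms}
For every $\eps>0$ there is an integer $b$ such that
\begin{align}
|J(\eta,\phi_{X,Y})|+\sum_{\fo\in\CO^\times}|J_\fo(\eta,\phi_{X,Y})|&\ll(\la X\ra\la Y\ra)^\eps,\label{at1}\\
\sum_{\fo\in\CO}|J_\fo(\eta,\phi_{X,Y})|&\ll(\la X\ra\la Y\ra)^\eps\min(\la X\ra,\la Y\ra)^b.\label{at2}
\end{align}
\end{prop}

\begin{proof}
The first bound follows from Proposition \ref{bal} and Corollary \ref{inv}, by a partition of unity.

Choose a Schwartz function $h\geq|\phi|$ with $\hat h$ compactly supported. For instance, take such an $h_0\geq0$ with $h_0\geq1$ on $\CB(0,1)$, and sum $(\sup_{\CB(Z,1)}|\phi|)\,h_0(\cdot-Z)$ over a fine lattice. Let $T=tT_0$ with $t\geq C\log(2+|Y|)$. Theorem \ref{pos} applies both to $\phi_{X,Y}\otimes f^\infty$ and to $h(\cdot-X)\otimes|f^\infty|$. We have $\xi^T\geq0$ and $1\leq\nu^s+\nu^{-s}$. For small irrational $s$, Proposition \ref{total} then gives
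$$\sum_\fo|J^T_\fo(\eta,\phi_{X,Y})|\leq\sum_\pm J^T(\nu^{\pm s},h(\cdot-X)\otimes|f^\infty|)\ll e^{C|T|}\la X\ra^\eps.$$
Take $t=C\log(2+|Y|)$ in the identity of Lemma \ref{extra}. It follows that the left side of \eqref{at2} is $\ll\la X\ra^\eps\la Y\ra^b$.

For the opposite bound, let $\pi:\fs\to\mathfrak c$ be the categorical quotient. The kernel $k^T_{f,\fo}$ involves only values of $f$ on the fibre of $\pi$ over $\pi(\fo)$. So $J_\fo$ vanishes unless $\pi(\fo)$ lies in a lattice of $\mathfrak c(F_\infty)$ determined by $f^\infty$. Choose a function $m$ on $\mathfrak c(F_\infty)$ such that $m(\pi(\fo))J_\fo(\eta,\phi_{X,Y})=|J_\fo(\eta,\phi_{X,Y})|$ for all $\fo$, with each derivative bounded independently of $X$ and $Y$. Then
$$\sum_\fo|J_\fo(\eta,\phi_{X,Y})|=J(\eta,(m\circ\pi)\phi_{X,Y}).$$
The derivatives of $m\circ\pi$ grow polynomially. By Proposition \ref{bal}, the right side is $\ll\la X\ra^b\la Y\ra^\eps$ for some $b$. This proves \eqref{at2}.
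\end{proof}

Let $v$ be the weight on the right of \eqref{at1} or \eqref{at2}. The modulation space $M^1(v)$ has the norm $\iint|(f,\phi_{X,Y})|\,v\,dX\,dY$. For the first weight it is $M^1_\eps$. We use the following standard facts \cite[Chapter 11]{Gro}. The Schwartz space is dense in $M^1(v)$. The Fourier transform is an automorphism of $M^1(v)$, because $v$ is symmetric in $\la X\ra$ and $\la Y\ra$. Finally, $f=\iint(f,\phi_{X,Y})\phi_{X,Y}\,dX\,dY$, and the integral converges in the Schwartz space if $f$ belongs to it.

\begin{thm}\label{rough}
Let $\eps>0$. The distributions $J_\partial(\eta)$ and $J_\fo(\eta)$, $\fo\in\CO^\times$, extend continuously to $M^1_\eps$. For $f\in M^1_\eps\otimes\CS^\infty$, the identity of Theorem \ref{C} holds with absolute convergence. If $\fo$ is regular semi-simple, then $J_\fo(\eta,f)$ is the absolutely convergent weighted orbital integral of \cite[Theorem 9.2]{Li}.
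\end{thm}

\begin{proof}
By \eqref{at1} and the inversion formula, $|J_\partial|+\sum_{\fo\in\CO^\times}|J_\fo|$ is bounded on Schwartz functions by a multiple of the norm of $M^1_\eps$. The identity follows from \eqref{TF} by density.

The weights in the orbital integrals are non-negative. So, for regular semi-simple $\fo$, the measure $J_\fo(\eta,\cdot\otimes f^\infty)$ is bounded by the positive measure $J_\fo(1,\cdot\otimes|f^\infty|)$. The latter is $\prec\la X\ra^\eps dX$ by Corollary \ref{inv}. By the inversion formula, the integral converges absolutely and is continuous on $M^1_\eps$.
\end{proof}

\begin{thm}\label{main}
Let $\eps>0$. The linear forms $f\mapsto J_\fo(\eta,f)$ and $f\mapsto J_\fo(\eta,\hat f)$ extend continuously to $\CC^1_\eps$, and
$$\sum_{\fo\in\CO}\big(|J_\fo(\eta,f)|+|J_\fo(\eta,\hat f)|\big)$$
is a continuous seminorm there. The formula \eqref{TF} holds on $\CC^1_\eps\otimes\CS^\infty$. In particular, it holds on $\CC^r_a\otimes\CS^\infty$ for $a>N(1-1/r)$.
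\end{thm}

\begin{proof}
Let $v$ be the weight in \eqref{at2}, with $b$ valid for both $f^\infty$ and its Fourier transform. The argument just given proves the assertions on $M^1(v)$. Integration by parts gives, for every $M$,
$$\int|(f,\phi_{X,Y})|\la X\ra^\eps dX\ll\la Y\ra^{-M}\sum_{|i|\leq M}\|\la X\ra^\eps\partial^if\|_{L^1}.$$
Taking $M>N+b+\eps$ shows that $\CC^1_\eps$ embeds continuously in $M^1(v)$. By H\"older's inequality, $\CC^r_a\subseteq\CC^1_\eps$ for $\eps<a-N(1-1/r)$.
\end{proof}

\section{\textbf{Optimality}}\label{opt}

Call $\fo\in\CO^\times$ \emph{elliptic} if the reduced characteristic polynomial of $AB$ is irreducible. Such a class meets no proper $\fs_Q$, so $J_\fo(\eta,f)=\int_{[H]^1}k_{f,G,\fo}\,\eta$ is an ordinary orbital integral.

\begin{thm}\label{sharp}
There is a function $f$ which lies in $\CC^r_a\otimes\CS^\infty$ whenever $a<N(1-1/r)$, and whenever $a=N(1-1/r)$ and $r>1$, with the following property. Every elliptic orbital integral of $f$ converges absolutely, but $\sum_{\fo\text{ elliptic}}|J_\fo(\eta,f)|=\infty$.
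\end{thm}

\begin{proof}
Put $L=GL_{n,D}$, $m=nd$ and $e=m[F:\BQ]$, so that $N=2me$. Choose a finite place $v$ which splits in $E$ and splits $D$. Let $I\subset GL_m(F_v)$ be an Iwahori subgroup, and let $\Pi$ normalise $I$ with $\Pi^m$ a uniformiser. Elements of $I\Pi$ have Eisenstein characteristic polynomial. Let $S\not\ni v$ be a finite set of places containing the archimedean ones and those ramified in $D$ or $E$. Put $K'=I\times\prod_{w\notin S\cup\{v\}}K_w$. By weak approximation and finiteness of the class number, we may enlarge $S$ so that $L(\BA)=L(F)L(F_S)K'$. Choose a compact $\Omega\subset L(F_S)$ such that the image of $\Omega K'$ has measure more than $2/3$ in the probability space $L(F)A_L^\infty\bs L(\BA)$.

Let $\mathfrak a$ be a square-free ideal prime to $S\cup\{v\}$, and let $i\in\{0,1\}$. Consider the double $K'$-coset of the element which is $\Pi^i$ at $v$, $\mathrm{diag}(\varpi_w,1,\dots,1)$ at each $w\mid\mathfrak a$, and $1$ elsewhere. It contains at least $\Nm\mathfrak a^{m-1}$ cosets $gK'$. Right translation preserves the measure. So there is $y\in\Omega$ such that $yg\in L(F)A_L^\infty\Omega K'$ for at least a third of these cosets. This gives a set $\Sigma_i(\mathfrak a)$ of $\gg\Nm\mathfrak a^{m-1}$ elements of $L(F)$. They lie in the double coset outside $S$, and in $A_L^\infty\Omega\Omega^{-1}$ at $S$. By the product formula, the scalar in $A_L^\infty$ is $\asymp\Nm\mathfrak a^{1/e}$.

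For large $R$, consider the pairs $(\mathfrak a,\mathfrak b)$ such that $\mathfrak{ab}$ is a square-free product of split primes outside $S\cup\{v\}$, with norm in $[R^{2e},2R^{2e}]$. The corresponding Dirichlet series $\prod(1+2\Nm\mathfrak p^{-s})$ is $\zeta_E(s)$ times a function holomorphic for $\mathrm{Re}\,s>1/2$ and non-zero at $1$. By the Wiener-Ikehara theorem, there are $\gg R^{2e}$ such pairs. We thus get $\gg R^{2e}R^{2e(m-1)}=R^N$ points
$$X=(A,B)\in\Sigma_0(\mathfrak a)\times\Sigma_1(\mathfrak b).$$
They are elliptic, since $AB\in I\Pi$. They satisfy $\eta_S(\Nrd A)=1$, by the product formula. For each of them there is $z_X=(t,t^{-1})\in A_H^\infty$ such that $(z_X^{-1}Xz_X)_S\in R\,\Omega'$. Here $R$ acts at the archimedean places, and $\Omega'$ is a fixed compact subset of the open set $\{(A,B)\in L(F_S)^2:\eta_S(\Nrd A)=1\}$.

Choose $f_S\geq0$, smooth and compactly supported in this open set, with $f_S\geq1$ near $\Omega'$. Let $f_R$ be the tensor product of $f_S(R^{-1}\cdot)$ with the characteristic functions of $I\times I\Pi$ at $v$ and of the integral pairs at the other places. Let $\fo$ be the class of one of our points. For $X'\in\fo$, the value $\eta(x)$ equals $\eta(\Nrd A')$, where $A'$ is the first component of $x^{-1}X'x$. If $f_R(x^{-1}X'x)\neq0$, every local factor of $\eta(\Nrd A')$ outside $S$ is $1$, because either $\eta_w=1$ or $\Nrd A'_w$ is a unit. The factor at $S$ is $1$ by the choice of $f_S$. So the integrand defining $J_\fo(\eta,f_R)$ is non-negative. Each of our points $X$ contributes $\gg1$ from a translate by $z_X$ of a fixed small neighbourhood of $1$, and these contributions are disjoint modulo $H(F)$. Hence
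$$\sum_{\fo\text{ elliptic}}|J_\fo(\eta,f_R)|\gg R^N.$$

Take $R_j=R_1^j$, with $R_1$ so large that $|\Nrd AB|_\infty$ has disjoint ranges on the supports of the $f_{R_j}$. Put $f=\sum_{j\geq1}j^{-1}R_j^{-N}f_{R_j}$. Each class meets the support of at most one summand. So each orbital integral converges, and the sum of their absolute values is $\gg\sum_j1/j=\infty$. Finally, the summands have disjoint supports, and the $j$-th has seminorms $\ll j^{-1}R_j^{\,a-N(1-1/r)}$ in $\CC^r_a$. So $f$ lies in the stated spaces.
\end{proof}

\end{document}
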